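\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\sln{\mathfrak{sl}_n}
\def\m{\mathfrak{m}}
\def\rr{\mathfrak{r}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\ot{\otimes}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\bi{\bar\imath}
\def\bj{\bar\jmath}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Y}{Y}

\begin{document}

\title{Twisted Yangians and Evaluation Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
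We give a necessary and sufficient condition for a tensor product of
finite-dimensional evaluation modules of the Yangian of $\gl_n$ to stay
irreducible over the orthogonal or symplectic twisted Yangian. The condition
is combinatorial, and applies to all highest weights and all evaluation
parameters. For a single factor we also compute the length under the joint
action of the twisted Yangian and the corresponding classical group, as a
number of crossingless matchings.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G_n$ be the complex orthogonal group $O_n$ or the symplectic group
$Sp_n$, and let $\g_n$ be its Lie algebra. The \textit{twisted Yangian}
$\Y(\g_n)$ of G.\,Olshanski \cite{O} is a coideal subalgebra of the Yangian
$\Y(\gl_n)$. The most direct way to obtain its modules is to restrict tensor
products of evaluation modules of $\Y(\gl_n)$. Our starting point is the work
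\cite{KN} of S.\,Khoroshkin and M.\,Nazarov, where the factors are symmetric
powers of $\CC^n$ and their duals. Using Howe duality and the extremal
cocycle, they attached to each element of the hyperoctahedral group an
intertwining operator, which permutes the factors and dualizes some of them.
They assumed that certain sums and differences of the evaluation parameters
are not integers. The products are then irreducible, so each operator is
unique up to a scalar. Here we determine exactly which products are
irreducible, for all values of the parameters and with arbitrary evaluation
modules as factors.

For $\Y(\gl_n)$ itself the answer is known. The case of two factors was
settled by A.\,Molev \cite{M2}, see also B.\,Leclerc, M.\,Nazarov and
J.-Y.\,Thibon \cite{LNT}. The general case reduces to that one by a theorem of
M.\,Nazarov and V.\,Tarasov \cite{NT}. For twisted Yangians, a criterion was
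found by A.\,Molev \cite{M1} when $n=2$. For arbitrary $n$, A.\,Mudrov
\cite{Mu} proved irreducibility at generic parameters, even when the factors
correspond to skew Young diagrams. A parallel question for $p$-adic classical
groups and ladder representations was answered by E.\,Lapid and M.\,Tadi\'c
\cite{LT}.

To state our answer, call a set $I$ of $n$ complex numbers with integral
differences a \textit{label}. Write its elements in decreasing order as
\begin{equation}\label{label}
l_i=\la_i-i+\frac{n+1}2\,,\qquad i=1,\ldots,n .
\end{equation}
Let $V_I$ be the evaluation module of $\Y(\gl_n)$ with highest weight
$(\la_1,\ldots,\la_n)$. A change of the evaluation parameter amounts to a
shift of $I$. Two labels $I$ and $J$ \textit{cross} if all their elements
differ by integers, and some four numbers taken in increasing order belong
alternately to $I\setminus J$ and to $J\setminus I$, starting with either set.

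To each label $I$ we attach a word $w(I)$ in the letters $+$ and $-$. If
$2I\not\subset\ZZ$, the word is empty. Otherwise remove from $I$ every $l$
such that $-l\in I$, including $l=0$, and list the signs of the remaining
numbers in order of increasing absolute value. Call $I$ \textit{special} if
$I\subset\ZZ$ and
\[
G_n=O_n\,,\ \ 0\notin I\qquad\text{or}\qquad G_n=Sp_n\,,\ \ 0\in I .
\]
If $I$ is special, put one extra letter $-$ in front of the list. The result
is $w(I)$. The \textit{interior} of a word is what remains after deleting its
first letter, and then also its last letter if an odd number of letters is
left. It may be empty. Finally, call $I$ \textit{exceptional} if $G_n=O_n$,
the label $I$ is special, and $I=-I$.

Our main result is Theorem \ref{main}. It states that
\begin{equation}\label{prod}
V_{I_1}\ot\ldots\ot V_{I_m}
\end{equation}
is irreducible over $\Y(\g_n)$ if and only if the following two conditions hold:
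\begin{enumerate}
\item[(a)] for each $a$ the interior letters of $w(I_a)$ are all equal, and
$I_a$ is not exceptional;
\item[(b)] for $a\neq b$ the label $I_a$ crosses neither $I_b$ nor $-I_b$.
\end{enumerate}
For example, take the module $P_z^{\,d}$ of \cite{KN}, which is the $d$-th
symmetric power with evaluation parameter $z$. It corresponds to
$\la=(d-z,-z,\ldots,-z)$. For $G_n=O_n$ with $n\geqslant3$, condition (a)
fails exactly when
\[
z=j-\frac12\quad\text{or}\quad z=d-j+\frac{n-1}2\,,
\qquad j=1,\ldots,\lfloor d/2\rfloor .
\]

For one factor we prove more. Theorem \ref{length} gives the length of $V_I$
under the joint action of $\Y(\g_n)$ and $G_n$ as the number of crossingless
matchings compatible with $w(I)$. If the letters of $w(I)$ alternate, this is
a Catalan number.

Section 1 contains the definitions, and the intertwining operators
corresponding to the generators of the hyperoctahedral group. In Section 2 we
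realize $V_I$ as the generic fibre of a generalized Verma module over the Howe
dual Lie algebra $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. This is an
elementary instance of the link between twisted Yangians and finite
$W$-algebras found by J.\,Brown \cite{B}, and of the Whittaker functors
studied by I.\,Losev \cite{L}. We give a direct proof of what we need. In
Section 3 we count the composition factors with non-zero generic fibre. The
composition factors of these generalized Verma modules are well understood,
see \cite{Bo,EnS}. Our use of translation functors and matchings follows the
diagrammatic approach of J.\,Brundan, M.\,Ehrig and C.\,Stroppel \cite{BS,ES},
but does not depend on their results.

In Section 4 we pass from the joint action to that of $\Y(\g_n)$ alone, and
from one factor to several. We do this by attaching a second copy of a tensor
factor, an idea borrowed from S.-J.\,Kang, M.\,Kashiwara, M.\,Kim and S.\,Oh
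\cite{KKKO}. For one factor, the exceptional labels are the only ones where
the $K$-matrix is invertible although the module is reducible. A similar
phenomenon for the $q$-Onsager algebra was noticed by A.\,Appel and B.\,Vlaar
\cite{AV}.

Our criterion does not cover all irreducible $\Y(\gl_n)$-modules. In
particular, we do not treat factors corresponding to skew diagrams. Nor do we
allow a further factor obtained from the evaluation homomorphism
$\Y(\g_n)\to\U(\g_n)$.

\section{Twisted Yangians}

Let $n\geqslant2$. In the double signs $\pm$ and $\mp$ the upper sign refers
to $G_n=O_n$, and the lower one to $G_n=Sp_n$, where $n$ is even. Put
$\bi=n+1-i$, and let $\theta_i=1$ or $\theta_i=(-1)^i$ in the two cases. Let
$\Omega$ be the matrix with the entries $\om_{ij}=\theta_i\,\de_{\bi j}$, so
that $\Omega^{\,t}=\pm\,\Omega=\Omega^{-1}$. For an $n\times n$ matrix $A$ put
$A'=\Omega^{-1}A^t\,\Omega$, that is
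$A'_{ij}=\theta_i\theta_jA_{\bj\,\bi}$. Then $G_n$ consists of all
$g\in GL_n$ with $g'g=1$.

We refer to \cite{M3} for the basic facts on Yangians. The algebra
$\Y(\gl_n)$ is generated by the coefficients of the entries of a matrix $T(u)$
of series in $u^{-1}$. Its comultiplication is
$T_{ij}(u)\mapsto\sum_kT_{ik}(u)\ot T_{kj}(u)$. The subalgebra $\Y(\g_n)$ is
generated by the coefficients of the entries of $S(u)=T'(-u)\,T(u)$. On a
tensor product $N\ot V$ we have
\begin{equation}\label{coact}
S_{N\ot V}(u)=T'_V(-u)\,S_N(u)\,T_V(u).
\end{equation}
Thus $N\ot V$ depends only on the $\Y(\g_n)$-module structure of $N$.
Multiplying $T(u)$ by a scalar series with leading term $1$ changes no
submodules.

For a label $I$ let $V_I$ be the irreducible $\gl_n$-module with the highest
weight $\la$ given by \eqref{label}. Let $E$ be the matrix formed by the
generators $E_{ij}$ of $\gl_n$. The Yangian acts on $V_I$ by
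$T(u)=1+Eu^{-1}$, so that
\begin{equation}\label{ev}
S(u)=1+(E-E')\,u^{-1}-E'E\,u^{-2}.
\end{equation}
We realize $V_{I+z}$ and $V_{-I}$ on the vector space of $V_I$, by replacing
$E$ with $E+z$ and $-E'$ respectively. Note that
\begin{equation}\label{shift}
1+\frac{E+z}u=\Bigl(1+\frac zu\Bigr)\Bigl(1+\frac E{u+z}\Bigr).
\end{equation}
We will use the following result of \cite{M2}. It shows in particular that
$V_I\ot V_I$ is irreducible over $\Y(\gl_n)$.

\begin{theorem}\label{molev}
The $\Y(\gl_n)$-module $V_I\ot V_J$ is irreducible if and only if $I$ and $J$
do not cross.
\end{theorem}

Choose $\xi\in\CC$ with $\la_i-\xi\in\ZZ$. The operators
$E_{ij}-\xi\de_{ij}$ on $V_I$ integrate to a representation $\rho$ of $GL_n$.
Call a subspace of $V_I$ \textit{invariant} if it is stable under both
$\Y(\g_n)$ and $\rho(G_n)$. This does not depend on $\xi$. Let $\ell(I)$ be
the length of a composition series of $V_I$ formed by invariant subspaces. The
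entries of $E-E'$ span $\g_n$. So every $\Y(\g_n)$-submodule is invariant,
except possibly when $G_n=O_n$ with $n$ even.

\begin{lemma}\label{dense}
Let $N$ be a product \eqref{prod} with $m\geqslant0$, and let $\B$ be the
image of $\Y(\g_n)$ in $\End N$. Regard $z$ as a variable. Then the operators
of $\Y(\g_n)$ on $N\ot V_{I+z}$ span over $\CC(z)$ the algebra
$\B\ot\End V_I\ot\CC(z)$.
\end{lemma}

\begin{proof}
Let $\A$ be their span. It lies in the stated algebra by \eqref{coact}. By
\eqref{shift} it contains the coefficients of the expansion at $u=\infty$ of
the entries of
\[
\Bigl(1+\frac{E'}{z-u}\Bigr)\,S_N(u)\,\Bigl(1+\frac E{u+z}\Bigr).
\]
These entries are rational in $u$, because $S_N(u)$ is a polynomial in
$u^{-1}$. Hence $\A$ also contains their Laurent coefficients at $u=-z$ and at
$u=0$. As $z\to\infty$, the residue at $u=-z$ tends to $E$, while the Laurent
coefficients at $u=0$ tend to those of $S_N(u)$. So the values at $z=\infty$
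of the elements of $\A$ regular there form an algebra containing
$\B\ot\End V_I$. Elements with linearly independent values are linearly
independent over $\CC(z)$, and the lemma follows by comparing dimensions.
\end{proof}

\begin{proposition}\label{RK}
{\rm(i)} There is a polynomial operator $R_{IJ}(z)$, invertible over $\CC(z)$
and non-zero at $z=0$, which for all $y,z\in\CC$ is a homomorphism of
$\Y(\gl_n)$-modules
\[
V_{I+y}\ot V_{J+y+z}\to V_{J+y+z}\ot V_{I+y}\,.
\]
{\rm(ii)} There is a polynomial operator $K_I(z)$, non-zero at $z=0$ and
commuting with $\rho(G_n)$, which for all $z$ is a homomorphism of
$\Y(\g_n)$-modules $V_{I+z}\to V_{-I-z}$.
\end{proposition}

\begin{proof}
By \eqref{shift} we may take $y=0$ in (i). In both parts the intertwining
property is a linear system with coefficients in $\CC[z]$. To get a polynomial
solution, invertible over $\CC(z)$ and non-zero at $z=0$, it suffices to show
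that the two modules are irreducible and isomorphic for all $z$ outside a
countable set. Irreducibility follows from Theorem \ref{molev} in (i), and
from Lemma \ref{dense} with $m=0$ in (ii). An irreducible highest weight
module over $\Y(\gl_n)$ or $\Y(\g_n)$ is determined by its highest weight
\cite[Chapters 3 and 4]{M3}. In (i) the two highest weights are clearly equal.

For (ii), let $v$ be the highest vector of $V_I$. The commutation relations of
$\gl_n$ give $(E'E)_{ij}\,v=0$ for $i<j$, and
\[
(E'E)_{ii}\,v=
\begin{cases}
\bigl(\la_i\la_{\bi}\pm(\la_i-\la_{\bi})\bigr)\,v&\text{if } i<\bi,\\
\la_i\la_{\bi}\,v&\text{otherwise.}
\end{cases}
\]
Also $(E-E')_{ij}\,v=\de_{ij}(\la_i-\la_{\bi})\,v$ for $i\leqslant j$. So $v$
is a highest vector for $\Y(\g_n)$. Its weight is unchanged by the
substitution $\la_i\mapsto-\la_{\bi}$, which turns $I$ into $-I$. Applying
this to $I+z$ we obtain $K_I(z)$.

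Conjugation by $\rho(g)$ with $g\in G_n$ replaces $S(u)$ by
$g^tS(u)(g^t)^{-1}$ in both modules. Hence it multiplies $K_I(z)$ by a
character of $G_n$. This character takes values in $\{1,-1\}$, so it does not
depend on $z$. By \eqref{ev}, the operator $K_I(z)$ commutes with the entries
of $E-E'$, and entrywise
\[
K_I(z)\,\bigl(E'E+z(E+E')\bigr)=\bigl(EE'+z(E+E')\bigr)\,K_I(z).
\]
The top coefficient of $K_I(z)$ therefore commutes with all $E_{ij}$, and is a
scalar. So the character is trivial.
\end{proof}

\begin{corollary}\label{minus}
If $\ell(I)=1$, then $K_I(0)$ is invertible and $\ell(-I)=1$.
\end{corollary}

\begin{proof}
The kernel of $K_I(0)$ is a proper invariant subspace, so it is zero. The
group $GL_n$ acts on $V_{-I}$ by $g\mapsto\rho(g'^{\,-1})$, and this action
agrees with $\rho$ on $G_n$. Thus $K_I(0)$ identifies the invariant subspaces
of $V_I$ and $V_{-I}$.
\end{proof}

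\section{Parabolic induction}

Let $\f=\mathfrak{sp}_{2n}$ if $G_n=O_n$, and $\f=\mathfrak{so}_{2n}$ if
$G_n=Sp_n$. This is the Lie algebra $\f_m$ of \cite{KN} with $m=n$. We have
$\f=\rr\oplus\gl_n\oplus\rr'$. Here $\gl_n$ has the standard basis $F_{ab}$
with $a,b=1,\ldots,n$. The Abelian subalgebras $\rr$ and $\rr'$ are spanned by
elements $X_{ab}=\pm X_{ba}$ and $D_{ab}=\pm D_{ba}$ respectively, and
\begin{align}
\label{FX}
[F_{ab},X_{cd}]&=\de_{bc}X_{ad}+\de_{bd}X_{ca}\,,\\
\label{DX}
[D_{ab},X_{cd}]&=\de_{ac}F_{db}+\de_{bd}F_{ca}
\pm\de_{ad}F_{cb}\pm\de_{bc}F_{da}\,.
\end{align}
In the notation of \cite{KN}, $X_{ab}=F_{a,-b}$ and $D_{ab}=\mp F_{-a,b}$. As
a $\gl_n$-module $\rr$ is $\mathrm S^2(\CC^n)$ for $G_n=O_n$, and
$\Lambda^2(\CC^n)$ for $G_n=Sp_n$. In $\U(\f)$ put
\[
E_{ab}=F_{ab}-\frac{n\pm1}2\,\de_{ab}\,,\qquad
Q_{ab}=\sum_{k,l=1}^n\om_{kl}\,E_{ka}E_{lb}\,.
\]
The $Q_{ab}$ are the entries of $\Omega E'E$. By \eqref{ev}, a subspace of
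$V_I$ is invariant if and only if it is stable under $\rho(G_n)$ and all
$Q_{ab}$.

Regard $\U(\rr)$ as the ring of polynomial functions on the space $\mathcal X$
of matrices $A$ with $A^t=\pm A$. Let $\m$ be its maximal ideal generated by
all $X_{cd}-\om_{cd}$.

\begin{lemma}\label{QD}
The commutators $[Q_{ab}-D_{ab},X_{cd}]$ belong to $\m\U(\f)$.
\end{lemma}

\begin{proof}
We have
\[
[E_{ka}E_{lb},X_{cd}]=[E_{ka},X_{cd}]\,E_{lb}+[E_{lb},X_{cd}]\,E_{ka}
+[E_{ka},[E_{lb},X_{cd}]].
\]
Evaluate the brackets by \eqref{FX}. All elements $X_{pq}$ then stand on the
left, and modulo $\m\U(\f)$ they can be replaced by $\om_{pq}$. After
multiplying by $\om_{kl}$ and summing over $k$ and $l$, the three terms become
\[
\de_{ac}E_{db}\pm\de_{ad}E_{cb}\,,\qquad
\de_{bd}E_{ca}\pm\de_{bc}E_{da}\,,\qquad
(n\pm1)(\de_{ac}\de_{bd}\pm\de_{ad}\de_{bc}).
\]
Their sum is the right hand side of \eqref{DX}.
\end{proof}

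Let the elements $E_{ab}$ act on $V_I$ as before, and let $\rr'$ act by zero.
Denote by $M(I)=\U(\rr)\ot V_I$ the induced $\f$-module, and by $L(I)$ its
simple quotient. These modules belong to the parabolic category $\OO$ defined
by $\gl_n\oplus\rr'$. We use the standard properties of this category
\cite{H}.

In each $\f$-module $N$ considered below, the eigenvalues of all $E_{aa}$ lie
in one coset $\xi+\ZZ$. The operators $E_{ab}-\xi\de_{ab}$ then integrate to
an action of $GL_n$, which makes $N$ an equivariant coherent sheaf on
$\mathcal X$. The orbit of $\Omega$ in $\mathcal X$ is the set of invertible
matrices, and the stabilizer of $\Omega$ is $G_n$. An equivariant coherent
sheaf on an orbit is locally free. Hence the \textit{generic fibre} functor
\[
N\mapsto N_\Omega=N/\m N
\]
is exact. Put $\rk N=\dim N_\Omega$. The elements of $M(I)$ are the polynomial
maps $f:\mathcal X\to V_I$, and $M(I)_\Omega=V_I$ via $f\mapsto f(\Omega)$.
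Since $M(I)$ has no torsion over $\U(\rr)$, all its non-zero submodules have
positive rank.

\begin{proposition}\label{fibre}
The invariant subspaces of $V_I$ are exactly the generic fibres of the
submodules of $M(I)$. The number $\ell(I)$ equals the number of composition
factors of $M(I)$ of positive rank, counted with multiplicities.
\end{proposition}

\begin{proof}
By Lemma \ref{QD} the element $Q_{ab}-D_{ab}$ preserves $\m M(I)$. It acts on
the constant maps as $Q_{ab}$. So for every $f\in M(I)$
\begin{equation}\label{key}
Q_{ab}\bigl(f(\Omega)\bigr)=(Q_{ab}f)(\Omega)-(D_{ab}f)(\Omega).
\end{equation}
Thus the generic fibre of a submodule is stable under all $Q_{ab}$. It is also
stable under the stabilizer $G_n$ of $\Omega$.

Conversely, let $W\subset V_I$ be invariant. Put
\[
N(W)=\{f\in M(I)\mid(gf)(\Omega)\in W\ \text{for all}\ g\in GL_n\}.
\]
This subspace is stable under $GL_n$ and $\rr$. Take $f\in N(W)$. Then
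$Q_{ab}f\in N(W)$, so $(D_{ab}f)(\Omega)\in W$ by \eqref{key}. Since
$gD_{ab}f$ is a linear combination of the vectors $D_{cd}\,gf$, we get
$D_{ab}f\in N(W)$. So $N(W)$ is an $\f$-submodule. Over the orbit of $\Omega$
its elements are sections of the homogeneous subbundle with fibre $W$. Any
regular section of that subbundle becomes polynomial after multiplication by a
power of the determinant. As the orbit is affine, $N(W)_\Omega=W$.

Now let $N_1\subset N_2$ be adjacent terms of a composition series of $M(I)$,
and let $W$ be an invariant subspace lying between their generic fibres. By
exactness, $W$ is the generic fibre of $N_1+(N(W)\cap N_2)$. This submodule
equals $N_1$ or $N_2$, which proves the second statement.
\end{proof}

Take as positive the roots of $\rr'$ and the usual positive roots of $\gl_n$.
By our choice of the shift in $E_{ab}$, the highest weight of $M(I)$ plus the
half-sum of positive roots equals $(l_1,\ldots,l_n)$. Let $Z$ be the
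subalgebra of the centre of $\U(\f)$ which corresponds under the
Harish-Chandra isomorphism to the symmetric polynomials in
$l_1^2,\ldots,l_n^2$. Then $Z$ has the same character on $M(I)$ and $M(J)$ if
and only if $J$ is obtained from $I$ by changing the signs of some elements.
Put $\sigma(I)=l_1+\ldots+l_n$.

\begin{lemma}\label{link}
{\rm(i)} The module $L(I)$ occurs in $M(I)$ once. Any other composition factor
has the form $L(J)$, where $J\subset I+\ZZ$ is obtained from $I$ by changing
signs, and $\sigma(J)-\sigma(I)$ is a positive even integer.

{\rm(ii)} Let a label $J$ be obtained from $I$ by changing signs, and let
$\sigma(J)=\sigma(I)+2$. Then $L(J)$ occurs in $M(I)$ if and only if the
$\gl_n$-module $V_J$ occurs in $\rr\ot V_I$.
\end{lemma}

\begin{proof}
The element $E_{11}+\ldots+E_{nn}$ acts on the maps of degree $d$ in $M(I)$ as
$\sigma(I)+2d$. Together with the action of $Z$, this gives (i) and the
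necessity in (ii). The quadratic Casimir element belongs to $Z$. It is
proportional to $C-\sum_{a,b}X_{ab}D_{ab}$, where $C$ is central in
$\U(\gl_n)$. It acts on $M(I)$ and $M(J)$ by the same scalar. Hence
$\sum_{a,b}X_{ab}D_{ab}\,v=0$ for any $v$ in a copy of $V_J$ inside
$\rr\ot V_I$. Here $D_{ab}\,v\in V_I$, so all $D_{ab}\,v$ vanish. That copy
therefore generates a non-zero quotient of $M(J)$.
\end{proof}

If $2I\not\subset\ZZ$, then $M(I)$ is simple by (i), and so $\ell(I)=1$.

\section{Translation functors}

In this section we compute $\ell(I)$ when $2I\subset\ZZ$. A \textit{block} is
the set of all labels with a given multiset of absolute values. Call $a>0$ a
\textit{single value} if it occurs in this multiset once. The sign of a single
value $a$ in $I$ is $+$ if $a\in I$, and $-$ if $-a\in I$. These signs
determine $I$ within its block. They form the word $w(I)$, apart from the
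extra letter in the special case. If all of them are $+$, then $I$ maximizes
$\sigma$ on its block, and $M(I)$ is simple. With Corollary \ref{minus} this
gives
\begin{equation}\label{const}
\ell(I)=1\quad\text{if all single values have the same sign in } I .
\end{equation}

Let $U=\CC^{2n}$ be the defining module of $\f$. By the tensor identity and
the Pieri rule, $M(I)\ot U$ has a filtration whose quotients are the modules
$M(J)$, each taken once, where $J$ is obtained by replacing one element
$l\in I$ by a number $l+1$ or $l-1$ not in $I$. Fix a block, and let
$a,b\geqslant0$ satisfy $|a-b|=1$ or $a=b=\frac12$. Denote by $\Theta_{ab}$
the functor of tensoring with $U$ and then projecting to the generalized
eigenspace of $Z$ for which one absolute value $a$ is replaced by $b$. This
functor is exact, and commutes with the duality of $\OO$.

\begin{lemma}\label{trans}
Suppose that $\Theta=\Theta_{ab}$ maps each $M(I)$ of the block either to zero
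or to a module $M(I^\circ)$.

{\rm(i)} The module $\Theta L(I)$ is zero or $L(I^\circ)$. In the second case
$L(I)$ has positive rank if and only if $L(I^\circ)$ does.

{\rm(ii)} If $I$ is the only label of the block with the given image
$I^\circ$, then $\Theta L(I)\neq0$.

{\rm(iii)} Let exactly two labels $I_-$ and $I_+$ have the given image, and
let $\sigma(I_+)=\sigma(I_-)+2$. Then $\Theta L(I_+)\neq0$, while
$\Theta L(I_-)=0$ if and only if $V_{I_+}$ occurs in $\rr\ot V_{I_-}$.
\end{lemma}

\begin{proof}
The module $\Theta L(I)$ is a self-dual quotient of $\Theta M(I)$. If it is
not zero, its head and socle are both $L(I^\circ)$. It is then simple by Lemma
\ref{link}(i). Next, $U$ has a filtration by $\rr$-submodules with trivial
quotients, so $\rk(N\ot U)=2n\rk N$. The module $\Theta L(I)$ is a summand of
$L(I)\ot U$. If it is not zero, then $L(I)$ embeds in $\Theta L(I)\ot U$ by
adjunction. This proves (i).

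The module $L(I^\circ)$ occurs in $M(I^\circ)$ once. So exactly one
composition factor of $M(I)$ is mapped to it, and by (i) the label of that
factor has the image $I^\circ$. This proves (ii). In (iii) the module $L(I_-)$
does not occur in $M(I_+)$, whence $\Theta L(I_+)\neq0$. Therefore
$\Theta L(I_-)=0$ if and only if $L(I_+)$ occurs in $M(I_-)$. Now apply Lemma
\ref{link}(ii).
\end{proof}

If such a functor annihilates no simple module of the block, then
$\ell(I^\circ)=\ell(I)$ by Proposition \ref{fibre}. We will use four functors.
The stated values of each on the modules $M(I)$ are read off from the above
filtration of $M(I)\ot U$.

\smallskip
I. Let $a$ be a single value, and let $b>0$ with $|a-b|=1$ not be single. Take
$\Theta_{ab}$ if $b$ does not occur as an absolute value, and $\Theta_{ba}$ if
it occurs twice. In both cases the single value $a$ is replaced by the single
value $b$ with the same sign. The map $I\mapsto I^\circ$ is bijective. So
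$\ell(I^\circ)=\ell(I)$, and also $w(I^\circ)=w(I)$.

\smallskip
II. Let $\frac12$ be a single value. The functor $\Theta_{\frac12\frac12}$
changes its sign. The map $I\mapsto I^\circ$ is again bijective, so $L(I)$ is
mapped to $L(I^\circ)$ and $\ell(I^\circ)=\ell(I)$.

\smallskip
III. Let $a$ and $a+1$ be single values, and take $\Theta_{a+1,a}$. It
annihilates $M(I)$ if their signs are equal. Otherwise $I^\circ$ contains both
$a$ and $-a$, and $w(I^\circ)$ is obtained from $w(I)$ by deleting these two
signs. Here $I_-$ contains $a$ and $-a-1$, while $I_+$ contains $a+1$ and
$-a$. The two highest weights differ by two boxes in different rows and
columns, so $V_{I_+}$ occurs in $\rr\ot V_{I_-}$. Thus $L(I)$ is not
annihilated exactly when the signs of $a$ and $a+1$ are $-$ and $+$
respectively.

\smallskip
IV. Let $1$ be a single value. Take $\Theta_{10}$ if $0\notin I$, and
$\Theta_{01}$ if $0\in I$. No module $M(I)$ is annihilated. The value $1$
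ceases to be single, the other single values keep their signs, and exactly one
of $I$ and $I^\circ$ is special. The labels $I_-$ and $I_+$ differ in the sign
of $1$. Their highest weights differ by two boxes in one row if $0\notin I$,
and in one column if $0\in I$. So $V_{I_+}$ occurs in $\rr\ot V_{I_-}$ exactly
when $I$ is special. If $I$ is not special, then $\ell(I^\circ)=\ell(I)$, and
the words $w(I^\circ)$ and $w(I)$ differ at most in the first letter. If $I$
is special, then $w(I^\circ)$ is $w(I)$ without its first two letters, and
$L(I)$ is not annihilated exactly when these two letters are $-+$.

\smallskip
Now take any word $w=w_1\ldots w_k$, and put $r=\lceil k/2\rceil$. A
\textit{matching} is a partition of $\{1,\ldots,2r\}$ into pairs, drawn as
arcs above a line, such that no two arcs cross. An arc is \textit{inner} if it
lies under another arc. The ends of an inner arc belong to
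$\{2,\ldots,2r-1\}$, and these are the positions of the interior letters of
$w$. Call a matching \textit{admissible} if every inner arc joins two
different letters. Let $\mu(w)$ be the number of admissible matchings. It
depends only on the interior of $w$, and equals $1$ for $k\leqslant2$.

\begin{theorem}\label{length}
For every label $I$ we have $\ell(I)=\mu(w(I))$.
\end{theorem}

\begin{proof}
We may assume that $2I\subset\ZZ$. Write $w=w(I)=w_1\ldots w_k$. We use
induction on $k$. For $k\leqslant1$ apply \eqref{const}. Let $k\geqslant2$.
Call an index $j\in\{1,\ldots,k-1\}$ \textit{active} if $j=1$ or
$w_j\neq w_{j+1}$. Let $A$ range over the non-empty sets of active indices
with no two consecutive elements. Denote by $w_A$ the word obtained by
deleting $w_j$ and $w_{j+1}$ for all $j\in A$.

Every admissible matching has an arc $(j,j+1)$ with $j$ active. Indeed, the
arc starting at $1$ is either $(1,2)$, or covers an inner arc of the form
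$(j,j+1)$. The admissible matchings containing the arcs $(j,j+1)$ for all
$j\in A$ correspond bijectively to the admissible matchings for $w_A$. By
inclusion and exclusion,
\begin{equation}\label{rec}
\mu(w)=\sum_A(-1)^{|A|-1}\mu(w_A).
\end{equation}
We will obtain the same expression for $\ell(I)$.

Using I, we may assume that the single values form an initial segment of
$1,2,\ldots$ or of $\frac12,\frac32,\ldots\,$. If $I\subset\ZZ$, then using IV
and again I we may also assume that $I$ is special. If $I\not\subset\ZZ$, then
using II we may assume that $w_1\neq w_2$. These reductions change neither
$\ell(I)$, nor $k$, nor $\mu(w)$.

For $j=1,\ldots,k-1$ let $\Theta_j$ be the functor III for the two single
values corresponding to $w_j$ and $w_{j+1}$. In the special case let
$\Theta_1$ be the functor IV instead. Then $\Theta_jM(I)\neq0$ exactly when
$j$ is active. For a label $J$ in the block of $I$, call $j$ an
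\textit{ascent} of $J$ if the letters of $w(J)$ in positions $j$ and $j+1$ are
$-$ and $+$ respectively. Then $\Theta_jL(J)\neq0$ exactly when $j$ is an
ascent. Hence if $L(J)$ occurs in $M(I)$, all ascents of $J$ are active. No
two ascents are consecutive.

Given $A$, apply the functors $\Theta_j$ with $j\in A$ in decreasing order of
$j$. Each of them leaves intact the single values used by the later ones. The
composition maps $M(I)$ to a module $M(I_A)$ with $w(I_A)=w_A$. It maps $L(J)$
to a simple module if all $j\in A$ are ascents of $J$, and to zero otherwise.
By Lemma \ref{trans}(i) and the induction hypothesis, $M(I)$ has exactly
$\ell(I_A)=\mu(w_A)$ composition factors $L(J)$ of positive rank for which all
$j\in A$ are ascents. So the right hand side of \eqref{rec} counts the
composition factors of positive rank which have at least one ascent.

It remains to show that $\rk L(J)=0$ if $L(J)$ occurs in $M(I)$ and $J$ has no
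ascents. In this case $w(J)$ consists of $p$ letters $+$ followed by $k-p$
letters $-$. We use the following observation. If $\ell(J)=1$ and $M(J)$ is
not simple, then $\rk L(J)=0$, because the maximal submodule of $M(J)$ has
positive rank.

In the special case $p=0$. Then $\ell(J)=1$ by \eqref{const}. The module
$M(J)$ is not simple, since $\Theta_1M(J)\neq0$ while $\Theta_1L(J)=0$. So the
observation applies.

Let $I\not\subset\ZZ$. Suppose that $p\geqslant2$, and apply II. Then
$L(J^\circ)$ occurs in $M(I^\circ)$ and has the ascent $1$. But the first two
letters of $w(I^\circ)$ are equal, so $\Theta_1M(I^\circ)=0$, a contradiction.
Hence $p\leqslant1$. The functor II exchanges the two labels with $p=0$ and
$p=1$. So both have $\ell=1$ by \eqref{const}, and by Lemma \ref{trans}(i) it
suffices to consider the label $J$ with $p=1$. For this label
$\Theta_1M(J)\neq0$ and $\Theta_1L(J)=0$, and the observation applies again.
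\end{proof}

\begin{corollary}\label{one}
We have $\ell(I)=1$ if and only if the interior letters of $w(I)$ are all
equal.
\end{corollary}

\begin{proof}
The matching $(1,2),(3,4),\ldots$ is the only one without inner arcs, and it
is always admissible. If $w_2=\ldots=w_{2r-1}$, no other matching is
admissible. Suppose instead that $w_j\neq w_{j+1}$ for some $j$ with
$2\leqslant j\leqslant2r-2$. If $j$ can be chosen even, we get a second
admissible matching by replacing two arcs with $(j-1,j+2)$ and $(j,j+1)$.
Otherwise $j$ is odd and $w_{j-1}=w_j\neq w_{j+1}=w_{j+2}$. Then replace three
arcs with $(j-2,j+3)$, $(j-1,j+2)$ and $(j,j+1)$.
\end{proof}

\section{Intertwining operators}

We begin with a well known fact.

\begin{lemma}\label{stable}
Let a $\gl_n$-submodule of $\End V_I$ contain a non-scalar operator. Then it
generates $\End V_I$ as a unital algebra.
\end{lemma}

\begin{proof}
The connected group $SL_n$ acts by automorphisms of the generated algebra
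$\A$. The radical of $\A$ maps $V_I$ onto a proper $SL_n$-submodule, so it is
zero. The central idempotents of $\A$ are fixed by $SL_n$, so they are
scalars. Thus $\A$ is simple, and $V_I=V_1\ot V_2$ with $\A=\End V_1\ot1$.
Each $x\in\sln$ normalizes $\A$, and so acts as $x_1\ot1+1\ot x_2$ with unique
traceless $x_1$ and $x_2$. This makes $V_1$ and $V_2$ modules of $\sln$. A
tensor product of two modules of dimension greater than one over a simple Lie
algebra is reducible. As $\dim V_1>1$, we get $\dim V_2=1$.
\end{proof}

\begin{proposition}\label{step}
Let $N$ be a product \eqref{prod} with $m\geqslant0$, irreducible over
$\Y(\g_n)$. Let $K(z)$ be a polynomial family of $\Y(\g_n)$-homomorphisms
\[
N\ot V_{I+z}\to N\ot V_{-I-z}
\]
such that $K(0)$ is invertible. If $I=-I$, identify the $\gl_n$-modules
$V_{-I}$ and $V_I$, and suppose also that $K(0)$ is a scalar. Then $N\ot V_I$
is irreducible over $\Y(\g_n)$.
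\end{proposition}

\begin{proof}
Write $V=V_I$ and $V'=V_{-I}$. We may assume that $\dim V>1$. Let $\B$ be the
image of $\Y(\g_n)$ in $\End(N\ot V)$. It suffices to prove that
\begin{equation}\label{goal}
1\ot\End V\subset\B .
\end{equation}
Indeed, then by \eqref{coact} the algebra $\B$ also contains the coefficients
of the entries of $S_N(u)\ot1$, and these generate $\End N\ot1$.

Put $R(z)=R_{II}(z)$ and $\widetilde R(z)=R_{-I,I}(z)$. By Theorem \ref{molev}
and the Schur lemma, we can normalize $R(z)$ so that $R(0)=1$. Attach a second
copy of $V$, and consider the composition
\[
\Phi(z)=\bigl(1\ot\widetilde R(z)\bigr)\bigl(K(z)\ot1\bigr)
\bigl(1\ot R(z)\bigr):\
N\ot V\ot V_{I+z}\to N\ot V\ot V_{-I-z}\,.
\]
It is an isomorphism of $\Y(\g_n)$-modules over $\CC(z)$. Apply Lemma
\ref{dense} to its source and target, with $N\ot V$ in place of $N$. We find
that for every $e\in\End V$
\begin{equation}\label{conj}
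\Phi(z)\,(1\ot1\ot e)\,\Phi(z)^{-1}\in\B\ot\End V'\ot\CC(z).
\end{equation}

First let $I\neq-I$. Write $\widetilde R(z)^{-1}=z^{-p}(P+O(z))$ with
$P\neq0$. In the coefficient of $z^{-p}$ in \eqref{conj}, the operator $K(0)$
cancels with its inverse. Hence
\begin{equation}\label{lead}
1\ot\bigl(\widetilde R(0)\,(1\ot e)\,P\bigr)\in\B\ot\End V'.
\end{equation}
Both $\widetilde R(0):V'\ot V\to V\ot V'$ and $P:V\ot V'\to V'\ot V$ are
non-zero homomorphisms of $\gl_n$-modules. Their matrix entries relative to
the second tensor factor span non-zero $\gl_n$-submodules
\[
\M\subset\Hom(V',V)\qquad\text{and}\qquad\M'\subset\Hom(V,V').
\]
Taking matrix units for $e$ in \eqref{lead}, we get $1\ot xx'\in\B$ for all
$x\in\M$ and $x'\in\M'$. If one of the products $xx'$ is not a scalar, then
\eqref{goal} follows from Lemma \ref{stable}.

Suppose that all these products are scalars. The images of the operators $x'$
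span $V'$, so some product $xx'$ is not zero. As $\dim V=\dim V'$, both its
factors are invertible, and $\M=\CC x$. Then $x$ is an isomorphism of
$\sln$-modules, so $-I=I+c$ for some $c\in\CC$. Moreover
$\widetilde R(0)=x\ot y$, where $y$ is also a non-zero homomorphism of
$\sln$-modules. Identifying $V'$ with $V$ by $x$, we see that the identity map
is a homomorphism of $\Y(\gl_n)$-modules $V_{I+c}\ot V_I\to V_I\ot V_{I+c}$.
Comparing the coefficients of $u^{-2}$ in $T_{ij}(u)$ gives
$c\,(1\ot E_{ij}-E_{ij}\ot1)=0$. So $c=0$, contrary to $I\neq-I$.

Now let $I=-I$. Then we can take $\widetilde R(z)=R(z)$ and $K(0)=1$. Write
$R(z)=1+zH+O(z^2)$. The operator $H$ commutes with $\gl_n$. Since $K(z)\ot1$
commutes with $1\ot1\ot e$, the coefficient of $z$ in \eqref{conj} gives
\[
1\ot[\,2H,1\ot e\,]\in\B\ot\End V .
\]
Write $H=h_0\ot1+\sum_\alpha h_\alpha\ot e_\alpha$, where the $e_\alpha$ form
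a basis of the traceless operators on $V$. Every traceless operator is a sum
of commutators. So by pairing the last tensor factor with arbitrary operators
via the trace, we get $1\ot h_\alpha\in\B$ for all $\alpha$. The $h_\alpha$
span a $\gl_n$-submodule of $\End V$. If all of them were scalars, then $H$
would have the form $h_0\ot1+1\ot h$, and would be a scalar because it
commutes with $\gl_n$. But the intertwining property of $R(z)$ for the
coefficient of $u^{-2}$ in $T_{ij}(u)$ gives, in the first order in $z$,
\[
\Bigl[\,H,\ \sum_{k=1}^nE_{ik}\ot E_{kj}\,\Bigr]=1\ot E_{ij}-E_{ij}\ot1 .
\]
The right hand side is not zero for $i\neq j$. So some $h_\alpha$ is not a
scalar, and Lemma \ref{stable} gives \eqref{goal}.
\end{proof}

\begin{proposition}\label{single}
The module $V_I$ is irreducible over $\Y(\g_n)$ if and only if $\ell(I)=1$ and
$I$ is not exceptional.
\end{proposition}

\begin{proof}
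The condition $\ell(I)=1$ is clearly necessary, so assume it. Then $K_I(0)$ is
invertible by Corollary \ref{minus}. If $I\neq-I$, apply Proposition
\ref{step} with $m=0$.

Let $I=-I$, and let $\iota:V_{-I}\to V_I$ be an isomorphism of
$\gl_n$-modules. Here $2\xi\in\ZZ$. The action $g\mapsto\rho(g'^{\,-1})$
integrates the operators $E_{ij}+\xi\de_{ij}$ on $V_{-I}$, while $\rho$
integrates $E_{ij}-\xi\de_{ij}$ on $V_I$. So the $\Y(\g_n)$-automorphism
$\varphi=\iota\,K_I(0)$ of $V_I$ satisfies
\[
\varphi\,\rho(g)=(\det g)^{2\xi}\,\rho(g)\,\varphi
\qquad\text{for}\quad g\in G_n\,.
\]
If $n$ is odd, then $0\in I$, and $\xi\in\ZZ$ by \eqref{label}. If $n$ is
even, then $2\xi$ is odd exactly when $I\subset\ZZ$, and in that case
$0\notin I$. So the character $(\det g)^{2\xi}$ of $G_n$ is non-trivial
exactly when $I$ is exceptional. Then $\varphi$ is not a scalar, and $V_I$ is
reducible. Otherwise $\varphi$ commutes with both $\Y(\g_n)$ and $\rho(G_n)$.
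It is then a scalar because $\ell(I)=1$, and Proposition \ref{step} applies.
\end{proof}

\begin{theorem}\label{main}
The tensor product $V_{I_1}\ot\ldots\ot V_{I_m}$ is irreducible over the
twisted Yangian $\Y(\g_n)$ if and only if
\begin{enumerate}
\item[{\rm(a)}] for each $a$ the interior letters of $w(I_a)$ are all equal,
and $I_a$ is not exceptional;
\item[{\rm(b)}] for $a\neq b$ the label $I_a$ crosses neither $I_b$ nor
$-I_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{one} and Proposition \ref{single}, condition (a) means that
each $V_{I_a}$ is irreducible over $\Y(\g_n)$. Note also that crossing is a
symmetric relation, preserved by changing the signs of both labels.

Suppose that the product is irreducible. Then it is irreducible over
$\Y(\gl_n)$, and so is the product of any two adjacent factors. These two
factors can be exchanged by the invertible operator $R_{IJ}(0)$. Hence every
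reordering of the product is irreducible over $\Y(\g_n)$. By \eqref{coact}, so
is the product of any initial segment of its factors. Thus $V_{I_b}$ and
$V_{I_b}\ot V_{I_a}$ are irreducible over $\Y(\g_n)$ for all $a\neq b$. The
$\Y(\g_n)$-modules $V_{I_b}$ and $V_{-I_b}$ are isomorphic by Corollary
\ref{minus}, so $V_{-I_b}\ot V_{I_a}$ is irreducible as well. Now (b) follows
from Theorem \ref{molev}.

Conversely, assume (a) and (b). We use induction on $m$. Put $I=I_m$, and let
$N$ be the product of the first $m-1$ factors. It is irreducible by the
induction hypothesis. Define $K(z):N\ot V_{I+z}\to N\ot V_{-I-z}$ as follows.
Move the last factor to the first place by the operators $R_{I_aI}(z)$, apply
$K_I(z)$ to it, and move it back by the operators $R_{-I,I_a}(z)$. All these
operators are invertible at $z=0$, by Theorem \ref{molev} and Corollary
\ref{minus}. Suppose that $I=-I$, and identify $V_{-I}$ with $V_I$. By the
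Schur lemma, $K_I(0)$ and all the products $R_{-I,I_a}(0)\,R_{I_aI}(0)$ are
scalars. So $K(0)$ is then a scalar. In either case Proposition \ref{step}
shows that $N\ot V_I$ is irreducible.
\end{proof}

Finally, let us return to the setting of \cite{KN}. The hyperoctahedral group
acts on the sequences $(I_1,\ldots,I_m)$ by permuting the labels and changing
their signs.

\begin{corollary}
If {\rm(a)} and {\rm(b)} hold, then all the products \eqref{prod}
corresponding to the orbit of $(I_1,\ldots,I_m)$ are irreducible and
isomorphic as $\Y(\g_n)$-modules. In particular, between any two of them there
is a non-zero intertwining operator, unique up to a scalar.
\end{corollary}

\begin{proof}
The group is generated by the adjacent transpositions and by the change of
sign of the first label. On an irreducible product these generators are
realized by the isomorphisms $R_{IJ}(0)$ and $K_I(0)$, as in the proof of
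Theorem \ref{main}.
\end{proof}

\end{document}
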